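\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\el}{\mathrm{ell}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
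\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Epsilon dichotomy via the squaring map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the epsilon dichotomy for linear and twisted linear periods of cuspidal representations of $\GL_m(D)$, over any $p$-adic field. We integrate a matrix coefficient along the map $Z\mapsto Z^2-t$. At $t=0$ this gives the Frobenius--Schur indicator, and for large $t$ it detects the period. The difference of the two values transfers to a division algebra, where a Gauss integral computes it. Both implications, for split and non-split quadratic algebras, follow from the resulting identity. No earlier result on distinguished representations is used.
\end{abstract}

\maketitle

\section{Introduction}

Linear periods of cuspidal representations, and their twisted versions, have been studied with global and local trace formulae \cite{Xue,BPW}, with types \cite{Sec}, and most recently with intertwining periods \cite{Mat}. The purpose of this paper is to show that one elementary integral over a matrix algebra is enough to decide when they exist.

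The principle is to deform the formula of Frobenius and Schur. That formula integrates a coefficient evaluated at $Z^2$, and we evaluate it at $Z^2-t$ instead. When the scalar $t$ is large, $Z$ has to be close to a square root of $t$, and the centralizer of that square root is the subgroup we care about.

Here is the setting. The field $F$ is a finite extension of $\mathbb{Q}_p$, with $p$ arbitrary, $D$ is a central division $F$-algebra of degree $d$, and $G=\GL_m(D)$. Put $n=md$. We fix $u_0\in G$ of reduced trace zero with $u_0^2=\delta\in F^\times$, so that $n$ is even. The algebra $A=F[u_0]$ is either a quadratic field or $F\times F$; in the second case $m$ is even and both eigenspaces of $u_0$ have dimension $m/2$. Let $H_A$ be its centralizer in $G$, and let $\eta$ be the character $(\delta,\cdot)$ of $F^\times$ given by the Hilbert symbol. An irreducible representation $\pi$ of $G$ is \emph{$A$-distinguished} when $\Hom_{H_A}(\pi,\C)\neq0$. A cuspidal $\pi$ has an $n$-dimensional Langlands parameter $\phi_\pi$, that of its Jacquet--Langlands transfer to $\GL_n(F)$. Fixing a nontrivial character $\psi$ of $F$, we write $\epsilon(\phi)=\epsilon(1/2,\phi,\psi)$ and
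\[\e_A(\phi)=\eta(-1)^{n/2}\epsilon(\phi)\epsilon(\eta\otimes\phi).\]

\begin{theorem}\label{thm:main}
An irreducible cuspidal representation $\pi$ of $G$ is $A$-distinguished exactly when $\phi_\pi$ is symplectic and $\e_A(\phi_\pi)=(-1)^m$.
\end{theorem}

For $A$ a field this is the cuspidal case, with trivial character, of a conjecture of Prasad and Takloo-Bighash \cite{PTB}, which extends the theorem of Tunnell and Saito \cite{Tun,Sai}. Xue \cite{Xue} proved necessity, and sufficiency for $d\le2$. S\'echerre \cite{Sec} proved sufficiency for odd $p$. For split $A$ the theorem comes from the work of Beuzart-Plessis and Wan \cite{BPW} on Shalika models, see \cite{ALMSY}. The general statement is due to Matringe \cite[Theorem 1.1]{Mat}, and his is the only earlier proof of it that we know. It takes necessity from the papers above. For sufficiency it determines a constant in the functional equation of an intertwining period. This uses the local and global results of \cite{MOY}, a self-dual globalization from \cite{TW}, and necessity for generic representations at the other places of a number field.

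We prove both implications at once, without any of this. Apart from basic harmonic analysis we use the five published results stated in Section \ref{sec:facts}, none of which involves $H_A$ or any period. They are the Jacquet--Langlands character relation, Harish-Chandra's formula for cuspidal characters, the functional equation for division algebras, Weil's formula for Gauss integrals, and the theorem of Prasad and Ramakrishnan on signs of self-dual representations. Some of them were proved globally, but our argument is local.

Let us summarize it. Let $\pi'$ be the transfer of $\pi$ to a division algebra of degree $n$. We may assume that $\pi$ has trivial central character and that $\dim\pi'>1$. Put $c(\pi)=1$ or $-1$ if $\pi$ has a nonzero invariant symmetric or alternating form respectively, and $c(\pi)=0$ otherwise. From a coefficient of $\pi$ we make a test function $\varphi$ on $\CM_m(D)$, and we set
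\[S_\varphi(t)=\int_{\|Z\|\le R}\varphi(Z^2-t)\,dZ\qquad(t\in F,\ R\text{ large}).\]
There are three steps.
\begin{enumerate}
\item Replacing $\pi$ by $\pi'$ multiplies $S_\varphi(t)-S_\varphi(0)$ by $(-1)^{m-1}$ (Theorem \ref{thm:transfer}). Most of the work is here, because squaring is not a proper map when $m>1$.
\item By Schur orthogonality, $S_\varphi(0)=c(\pi)$. For large $t\in\delta F^{\times2}$, the number $S_\varphi(t)$ is nonnegative, and it is positive exactly when $\pi$ is $A$-distinguished (Section \ref{sec:values}).
\item For $\pi'$, the Fourier transform turns $S_\varphi(t)-S_\varphi(0)$ into an integral of Weil indices. Multiplying $t$ by $\delta$ then amounts to twisting $\pi'$ by $\eta$. Since a division algebra has no noncentral involution, this computes the difference (Theorem \ref{thm:division}).
\end{enumerate}
For large $t\in\delta F^{\times 2}$ the outcome is
\begin{equation}\label{eq:main}
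S_\varphi(t)=c(\pi)+(-1)^m\e_A(\phi_\pi)\,c(\pi'),
\end{equation}
and Theorem \ref{thm:main} is read off from it.

\begin{remark}
The integral $S_\varphi$ was suggested by \cite{Mat}: if the functional equation used there is written formally in coordinates on the big cell, its proportionality factor becomes an integral of $\pi(Z^2-\delta)$. Computing a period by truncated integrals of strongly cuspidal functions is an idea of Waldspurger \cite{Wal}, and it is combined with the Jacquet--Langlands relation in \cite{BPW}. Those papers have to evaluate singular terms. Here the singular terms cancel in $S_\varphi(t)-S_\varphi(0)$, so we need neither germ expansions nor weighted orbital integrals.
\end{remark}

\begin{remark}
The dichotomy for generic representations follows from Theorem \ref{thm:main} by the reductions listed in \cite[Section 1]{Mat}, to which we add nothing. Nor do we discuss the independent result of \cite{Mat} on quaternionic symplectic models.
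\end{remark}

\section{Notation}

Let $\varpi$ be a uniformizer of $F$ and $\val$ its normalized valuation. The absolute value of $F$ is extended to $D$ and to $\overline F$. Put $V=D^m$, $\CM=\End_D(V)$, $L=\mathcal O_D^m$ and $K=\GL_m(\mathcal O_D)$. Subspaces of $V$ and maps between them are understood over $D$. The norm $\|X\|$ of a matrix is the largest absolute value of an entry.

We write $\tr X$, $\Nrd X$ and $\chi_X$ for the reduced trace, norm and characteristic polynomial, and $\nu=|\Nrd|$. The set $\CM_\el$ of \emph{elliptic} elements consists of the $X$ with $\chi_X$ irreducible. An \emph{invariant function} is a locally constant function $\xi$ on the space of monic polynomials of degree $n$, and we abbreviate $\xi(\chi_X)$ to $\xi(X)$. The measure $dX$ on $\CM$ is self-dual for $\psi(\tr XY)$. The groups $G$ and $\overline G=G/\varpi^\Z$ carry the Haar measure $\nu(X)^{-n}dX$.

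We fix a central division $F$-algebra $\CM'$ of degree $n$, equal to $\CM$ if $m=1$, and put $G'=\CM'^\times$. Whatever is defined or proved for $\CM$ in Sections \ref{sec:facts}--\ref{sec:values} applies to $\CM'$ too, as the element $u_0$ is not used there.

\section{Cuspidal representations and their coefficients}\label{sec:facts}

Until the last section, $\pi$ is an irreducible cuspidal representation of $G$ with trivial central character. We write $\phi$ for its parameter and $\pi'$ for its transfer to $G'$, and we assume that $\dim\pi'>1$. Then $\pi$ is unitary and $\dim\pi>1$. A \emph{normalized coefficient} of $\pi$ is a function
\[f(g)=\deg(\pi)\langle\pi(g)v,v\rangle,\]
where $v$ is a unit vector and $\deg(\pi)$ is the formal degree on $\overline G$. It has compact support in $\overline G$. A \emph{window} is a set $I$ of $2n$ consecutive integers. We define $\varphi_{f,I}\in C_c^\infty(\CM)$ by
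\[\varphi_{f,I}(X)=f(X)\nu(X)^{-n/2}\quad\text{if }X\in G\text{ and }\val\Nrd X\in I,\]
and by $0$ elsewhere.

\begin{definition}
For a subspace $W$ of $V$, put $\fn_W=\Hom(V/W,W)\subset\CM$. A function $\varphi\in C_c^\infty(\CM)$ is \emph{strongly cuspidal} if
\begin{equation}\label{eq:cusp}
\int_{\fn_W}\varphi(X+N)\,dN=0\qquad\text{whenever }0\ne W\ne V\text{ and }XW\subset W.
\end{equation}
\end{definition}

Since the Jacquet modules of $\pi$ vanish, $\varphi_{f,I}$ is strongly cuspidal. So are its translates by scalars. We now list the results that we quote.

\begin{fact}[\cite{DKV}]\label{f:JL}
If $g\in G$ and $g'\in G'$ are elliptic and $\chi_g=\chi_{g'}$, then the characters of $\pi$ and $\pi'$ satisfy $\Theta_\pi(g)=(-1)^{m-1}\Theta_{\pi'}(g')$.
\end{fact}

\begin{fact}[{\cite[Part V]{HC}}]\label{f:HC}
If $f$ is a normalized coefficient of $\pi$ and $g$ is elliptic, then $\int_{\overline G}f(xgx^{-1})\,dx=\Theta_\pi(g)$.
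\end{fact}

\begin{fact}[\cite{GJ}, with \cite{DKV,HT,Hen}]\label{f:GJ}
Let $f$ be a coefficient of $\pi'$, and $\check f(g)=f(g^{-1})$. For $\Phi\in C_c^\infty(\CM')$, with $\widehat\Phi(Y)=\int\Phi(X)\psi(\tr XY)\,dX$, one has the identity of Laurent polynomials in $|\varpi|^s$
\[\int_{G'}\widehat\Phi\,\check f\,\nu^{n/2-s}\,dg=(-1)^{n-1}\epsilon(1/2+s,\phi,\psi)\int_{G'}\Phi\, f\,\nu^{n/2+s}\,dg.\]
\end{fact}

No $L$-factor appears, because $\dim\pi'>1$. Writing $\epsilon(1/2+s,\phi,\psi)=\epsilon(\phi)|\varpi|^{ks}$ and comparing coefficients, we get
\begin{equation}\label{eq:GJ}
\varphi_{f,I}(X)=-\epsilon(\phi)^{-1}\int_{\CM'}\varphi_{\check f,J}(Y)\psi(\tr XY)\,dY,\qquad J=-k-I.
\end{equation}

\begin{fact}[\cite{Weil}]\label{f:Weil}
Let $q$ be a nondegenerate quadratic form on a normed $F$-space of dimension $2r$. The integral of $\psi\circ q$ over a ball of large radius has a value $\Gamma(q)$ independent of the radius, and the radius needed is locally bounded in $q$. For $a\in F^\times$,
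\[\Gamma(aq)=|a|^{-r}\,(a,(-1)^r\det q)\,\Gamma(q).\]
\end{fact}

\begin{fact}[{\cite[Theorem A]{PR}}, for even $n$]\label{f:PR}
If $\phi$ is symplectic, then $c(\pi)=c(\pi')=1$. If $\phi$ is orthogonal, then $c(\pi)=(-1)^m$ and $c(\pi')=-1$.
\end{fact}

In the remaining case $\phi$ is not self-dual, and $c(\pi)=c(\pi')=0$.

\section{The regularized integral}

We begin with a compactness lemma, which we shall use twice.

\begin{lemma}\label{lm:avg}
Let $E$ be a finite-dimensional $F$-space, $\fu$ a subspace, and $\Phi\in C_c^\infty(E)$. Let $x_j+\Sigma_j$ be a sequence of cosets of closed subgroups of $E$. Suppose that:
\begin{enumerate}
\item each element of $\fu$ is the limit of a sequence $\sigma_j\in\Sigma_j$;
\item $\int_\fu\Phi(x+y)\,dy=0$ for each cluster point $x$ of a sequence $s_j\in x_j+\Sigma_j$.
\end{enumerate}
Then $\int_{x_j+\Sigma_j}\Phi=0$ for some $j$.
\end{lemma}

\begin{proof}
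Choose lattices $E_0\subset E_1$ such that $\Phi$ is supported on $E_1$ and invariant under $E_0$. Along a subsequence, the image $T$ of $(x_j+\Sigma_j)\cap E_1$ in the finite group $E_1/E_0$ is constant, and the integral is a multiple of $\sum_T\Phi$. By (1), $T$ is stable under $\fu\cap E_1$. Every element of $T$ is represented by a cluster point, so by (2) the sum over each orbit of $\fu\cap E_1$ is zero.
\end{proof}

Split the standard basis into two parts, giving $V=V_1\oplus V_2$ and $L=L_1\oplus L_2$. We allow $V_2=0$. Let $\fp$ be the stabilizer of $V_1$ in $\CM$. We write its elements as
\[(X_1,X_2,N)=\begin{pmatrix}X_1&N\\0&X_2\end{pmatrix},\qquad X_i\in\End(V_i),\quad N\in\fn=\Hom(V_2,V_1).\]
We call $\Phi\in C_c^\infty(\fp)$ \emph{$V_1$-cuspidal} if it satisfies \eqref{eq:cusp} for $X\in\fp$ and $W\subset V_1$. For $0<r\le1$, the \emph{$r$-cell} of $(Z,N)\in\End(V_1)\times\fn$ is the set of points
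\begin{equation}\label{eq:cell}
(Z+U,\ N+U'+ZU''),\qquad \|U\|,\ \|UZ\|,\ \|U'\|,\ \|U''\|\le r.
\end{equation}
It is a coset of a compact open subgroup, and this subgroup does not change when $Z$ is replaced by $Z+U$. Hence the $r$-cells form a partition.

\begin{lemma}\label{lm:cell}
Let $\Phi$ be $V_1$-cuspidal, and let $\xi$ be an invariant function on $\End(V_1)$. For each small enough $r$ there is $C\ge1$ such that, for every $X_2$, the integral of $\Phi(Z^2,X_2,N)\xi(Z)$ over any $r$-cell on which $\|Z\|>C$ is zero.
\end{lemma}

\begin{proof}
We need only consider the cell of a point $(Z,N)$ with $\Phi(Z^2,X_2,N)\ne0$, so $Z^2$ is bounded in terms of $\Phi$. In a basis of the lattice $L_1+ZL_1$, the matrix of $Z$ has norm at most $\max(1,\|Z^2\|)$ and that of $U$ has norm at most $r$. So for small $r$ the function $\xi$ is constant on the cell. For small $r$ we also have
\[\Phi((Z+U)^2,X_2,N+U'+ZU'')=\Phi(Z^2+ZU,X_2,N+ZU'').\]
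Our integral is therefore a multiple of the integral of $\Phi$ over $(Z^2,X_2,N)+\Sigma$, where $\Sigma$ is the group of all $(ZU,0,ZU'')$ with $U,U''$ as in \eqref{eq:cell}.

Suppose that it is nonzero along a sequence with $\|Z_j\|\to\infty$. Passing to a subsequence, choose $\lambda_j\to0$ in $F$ with $\lambda_jZ_j\to Z_\infty\ne0$. Then $Z_\infty^2=0$, so $W=Z_\infty V_1$ is neither $0$ nor $V_1$. We check the hypotheses of Lemma \ref{lm:avg} for $\fu=\fn_W$.

An element of $\fn_W$ can be written $(Z_\infty U,0,Z_\infty U'')$ with $UZ_\infty=0$. It is the limit of $(Z_j\lambda_jU,0,Z_j\lambda_jU'')$, which lies in $\Sigma_j$ for large $j$. Next, the first entry of a cluster point is a limit $X_1=\lim Z_j(Z_j+U_j)$ along a subsequence, and
\[X_1Z_\infty=\lim\ \lambda_jZ_j\,(Z_j^2+U_jZ_j).\]
The last factor is bounded, so $X_1W\subset W$ and \eqref{eq:cusp} applies. Lemma \ref{lm:avg} now gives a contradiction.
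\end{proof}

Taking $V_2=0$ we obtain the following.

\begin{corollary}\label{cor:reg}
Let $\varphi$ be strongly cuspidal and $\xi$ invariant. Then $\int_\Omega\varphi(Z^2)\xi(Z)\,dZ$ has the same value for all compact sets $\Omega$ which contain a large enough ball and are stable under translation by $\CM_m(\mathcal O_D)$.
\end{corollary}

We denote this value by $\int^*\varphi(Z^2)\xi(Z)\,dZ$, and we set
\[S_\varphi(t)=\int^*\varphi(Z^2-t)\,dZ\qquad(t\in F).\]
Besides balls, we shall take for $\Omega$ the sets $\hgt(Z)\le R$, where
\[\hgt(Z)=[L:\{v\in L:Zv\in L\}].\]
This height depends only on $Z$ modulo $\CM_m(\mathcal O_D)$. On $K\diag(a_1,\dots,a_m)K$ it equals $\prod_i\max(1,|a_i|)^{d^2}$, so these sets are compact and exhaust $\CM$.

\section{Reduction to the elliptic set}

\begin{proposition}\label{prop:ell}
Let $\varphi$ be strongly cuspidal, and let $\xi$ be an invariant function which vanishes on the polynomials of trace zero. Then
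\[\int^*\varphi(Z^2)\xi(Z)\,dZ=\int_{\CM_\el}\varphi(Z^2)\xi(Z)\,dZ,\]
and the right-hand side converges absolutely.
\end{proposition}

\begin{proof}
For a monic polynomial $P$, let $P^-$ be the monic polynomial with the opposite roots. If $P$ is prime to $P^-$, then $x^2$ generates $F[x]/(P)$. For $\chi_Z$ near such a $P$, the matrix $Z$ is thus a polynomial in $Z^2$ with coefficients continuous in $\chi_Z$, so that
\begin{equation}\label{eq:proper}
Z\text{ is bounded whenever }Z^2\text{ is.}
\end{equation}

The polynomials $\chi_Z$ with $\varphi(Z^2)\neq0$ lie in a compact set. By a partition of unity we may therefore assume that $\xi$ is supported in a small neighbourhood of a polynomial $\chi$ of nonzero trace. As $\chi\ne\chi^-$, we can write
\[\chi=Q^{e}(Q^-)^{e'}P,\qquad e>e'\ge0,\]
with $Q\ne Q^-$ irreducible and $P$ prime to $QQ^-$.

\smallskip
\emph{Case 1: $\chi=Q^e$.} By \eqref{eq:proper} the integrand has compact support, and we apply the Weyl integration formula. For almost all $Z$, the element $Z^2$ is regular semisimple and has the same centralizer as $Z$. If it is not elliptic, the orbital integral of $\varphi$ at $Z^2$ vanishes by parabolic descent and \eqref{eq:cusp}. This settles Case 1.

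\smallskip
In the other cases we shall choose a factorization $\chi=\chi_1\chi_2$ into coprime nonconstant factors. By Hensel's lemma it deforms uniquely to nearby polynomials. So $\xi$ vanishes on $\CM_\el$, and we must show that the left-hand side is zero. By linearity we may assume that $\xi$ is a product of functions $\xi_1,\xi_2$ of the two factors, supported near $\chi_1,\chi_2$. By averaging we may assume that $\varphi$ is invariant under conjugation by $K$.

An element $Z$ with $\xi(Z)\ne0$ has a unique stable subspace on which its polynomial is near $\chi_1$. It is a $K$-translate of the standard $V_1$ with $d\dim V_1=\deg\chi_1$. Hence, for $\Omega$ stable under conjugation by $K$, our integral is a constant multiple of
\begin{equation}\label{eq:descent}
\int_{(Z_1,Z_2,B)\in\fp\cap\Omega}\varphi(Z_1^2,Z_2^2,Z_1B+BZ_2)\,\xi_1(Z_1)\xi_2(Z_2)\,dZ_1\,dZ_2\,dB.
\end{equation}
Indeed the Jacobian is the absolute value of the resultant of $\chi_{Z_1}$ and $\chi_{Z_2}$, which is constant.

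\smallskip
\emph{Case 2: $P=1$ and $e'>0$.} Take $\chi_1=Q^e$, so that $\dim V_1>\dim V_2$, and let $\Omega$ be the ball of radius $R$. By \eqref{eq:proper} the function
\[\Phi(Z_1,Z_2,N)=\varphi(Z_1^2,Z_2^2,N)\,\xi_1(Z_1)\xi_2(Z_2)\]
has compact support, so for large $R$ the truncation is just $\|B\|\le R$. The function $\Phi$ is $V_1$-cuspidal. Indeed, if $Z_1W\subset W\subset V_1$ and $\xi_1(Z_1)\neq 0$, then
\[N_1\longmapsto(Z_1+N_1)^2-Z_1^2=Z_1N_1+N_1Z_1\]
is a linear automorphism of $\Hom(V_1/W,W)$.

For $Y\in\Hom(V_1,V_2)$ put $\Phi_Y(Z_1,Z_2)=\int_\fn\Phi(Z_1,Z_2,N)\psi(-\tr YN)\,dN$. By Fourier inversion, \eqref{eq:descent} is a multiple of
\[\int dY\int_{\Sigma(Y,R)}\Phi_Y,\qquad\Sigma(Y,R)=\{(Z_1,Z_2):YZ_1+Z_2Y\in\Lambda_R\},\]
where the lattice $\Lambda_R$, dual to the ball $\|B\|\le R$, shrinks to $0$. Suppose that the inner integral is nonzero for a sequence $(Y_j,R_j)$ with $R_j\to\infty$. The $Y_j$ are bounded, so we may assume that $Y_j\to Y$ and $\Phi_{Y_j}=\Phi_Y$. The space $W=\ker Y$ is nonzero for dimension reasons. We apply Lemma \ref{lm:avg} to $\Phi_Y$ and $\fu=\Hom(V_1/W,W)\times0$.

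An element of $\fu$ has the form $(NY,0)$ with $N\in\Hom(V_2,W)$. It is the limit of $(NY_j,-Y_jN)\in\Sigma(Y_j,R_j)$. A cluster point satisfies $YZ_1+Z_2Y=0$, whence $Z_1W\subset W$. Since $\tr YN=0$ on $\Hom(V_2,W)$, the second hypothesis follows from \eqref{eq:cusp} for $\Phi$ and $W$. This is a contradiction, so \eqref{eq:descent} vanishes for large $R$.

\smallskip
\emph{Case 3: $P\ne1$.} Take $\chi_2=P$, and let $\Omega$ be the set $\hgt(Z)\le R$. Now the resultant of $\chi_{Z_1^2}$ and $\chi_{Z_2^2}$ also has constant absolute value $\rho\neq0$. Put
\[\Phi(X_1,X_2,N)=\varphi(X_1,X_2,NX_2-X_1N)\]
if the resultant of $\chi_{X_1}$ and $\chi_{X_2}$ has absolute value $\rho$, and $\Phi=0$ otherwise. This resultant is, up to sign, the determinant of $N\mapsto NX_2-X_1N$, so $\Phi\in C_c^\infty(\fp)$. Again $\Phi$ is $V_1$-cuspidal: adding $(N_1,0,N')\in\fn_W$ to its argument adds $(N_1,0,N'X_2-X_1N'-N_1N)$ to that of $\varphi$, and this defines an automorphism of $\fn_W$. The substitution $B=NZ_2-Z_1N$ turns \eqref{eq:descent} into a multiple of
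\begin{equation}\label{eq:case3}
\int_{\hgt(Z)\le R}\Phi(Z_1^2,Z_2^2,N)\,\xi_1(Z_1)\xi_2(Z_2)\,dZ_1\,dZ_2\,dN,\qquad Z=(Z_1,Z_2,B).
\end{equation}

Fix $Z_2$, and let $(Z_1,N)$ and $(Z_1+U,\widetilde N)$ be points of one $r$-cell at which the integrand is nonzero, with $\widetilde N=N+U'+Z_1U''$. We claim that they give the same height if $r$ is small in terms of $\Phi$. Projecting $\{v\in L:Zv\in L\}$ to $L_2$ shows that $\hgt(Z)$ depends on $B$ only through the induced map
\[\{v\in L_2:Z_2v\in L_2\}\longrightarrow V_1/(L_1+Z_1L_1).\]
Replacing $N$ by $\widetilde N$ adds $U'Z_2-Z_1U'+Z_1U''Z_2-Z_1^2U''$ to $B$. As $Z_1^2$ is bounded, this does not change the induced map. Replacing next $Z_1$ by $Z_1+U$ adds $(U,0,-U\widetilde N)$ to $Z$, and this matrix is integral because $\widetilde N$ is bounded. The claim follows.

By Lemma \ref{lm:cell}, for each $Z_2$ the region $\|Z_1\|>C$ therefore contributes zero to \eqref{eq:case3}, with $C$ independent of $Z_2$ and $R$. The same holds with the two indices exchanged. To see this, apply transposition $\CM_m(D)\to\CM_m(D^{\mathrm{op}})$, which preserves norms, heights and strong cuspidality. We are left with the region $\|Z_1\|,\|Z_2\|\le C$. There $Z$ is bounded on the support of the integrand, so for large $R$ we may drop the truncation. The integral over $N$ is then zero, by \eqref{eq:cusp} for $W=V_1$.
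\end{proof}

The next lemma takes care of the elements of trace zero.

\begin{lemma}\label{lm:trace}
Let $\varphi(X)=\int_\CM\Psi(Y)\psi(\tr XY)\,dY$ be strongly cuspidal, where $\Psi\in C_c^\infty(\CM)$ vanishes on the hyperplane $\tr Y=0$. Then for all large $a\in F$,
\[\int^*\varphi(Z^2)\psi(a\tr Z)\,dZ=0.\]
\end{lemma}

\begin{proof}
Fix a lattice $\Lambda\subset\CM_m(\mathcal O_D)$ such that $\varphi$ is invariant under translation by $U^2$ for all $U\in\Lambda$. It is enough to show that the integral over $Z+\Lambda$ vanishes whenever $Z^2\in\supp\varphi$. Up to a factor, this integral is
\[\int_\CM\Psi(Y)\psi(\tr YZ^2)\int_\Lambda\psi\bigl(\tr((YZ+ZY+a)U)\bigr)\,dU\,dY.\]
If it is nonzero, then $YZ+ZY+a=O(1)$ for some $Y\in\supp\Psi$. Here and below the bounds are independent of $a$, $Y$ and $Z$. Since $Y^2$ and $Z^2$ are bounded, we get
\[(Y+Z)^2=-a+O(1),\qquad(Y-Z)^2=a+O(1).\]
Every eigenvalue of $Y-Z$ is thus $\pm\sqrt a+O(|a|^{-1/2})$, so that $\tr(Y-Z)=j\sqrt a+O(|a|^{-1/2})$ for an integer $j$ between $-n$ and $n$. But $Y$ and $Z$ have bounded eigenvalues, hence bounded traces, so $j=0$ when $a$ is large. The same applies to $Y+Z$. Adding, we find $\tr Y=O(|a|^{-1/2})$. For large $a$ this is impossible, since $|\tr Y|$ has a positive lower bound on $\supp\Psi$.
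\end{proof}

\begin{theorem}\label{thm:transfer}
Let $f$ and $f'$ be normalized coefficients of $\pi$ and $\pi'$. Put $\varphi=\varphi_{f,I}$ and $\varphi'=\varphi_{f',I}$. Then for every $t\in F$,
\[S_\varphi(t)-S_\varphi(0)=(-1)^{m-1}\bigl(S_{\varphi'}(t)-S_{\varphi'}(0)\bigr).\]
\end{theorem}

\begin{proof}
The function $\varphi(X-t)-\varphi(X)$ satisfies the hypotheses of Lemma \ref{lm:trace}. Combining that lemma with Proposition \ref{prop:ell}, we get for large $a$
\[S_\varphi(t)-S_\varphi(0)=\int_{\CM_\el}\bigl(\varphi(Z^2-t)-\varphi(Z^2)\bigr)\bigl(1-\psi(a\tr Z)\bigr)\,dZ,\]
and likewise for $\varphi'$. Apply the Weyl integration formula to both integrals. In $G$ and in $G'$, the elliptic tori $T$ are the multiplicative groups of the extensions of $F$ of degree $n$, with the same Weyl groups and Jacobians. Give each $T/\varpi^\Z$ volume one. For almost all $Z\in T$ the elements $Z^2-t$ and $Z^2$ are elliptic. By Facts \ref{f:HC} and \ref{f:JL}, the orbital integrals of $\varphi$ and $\varphi'$ at these elements differ by the factor $(-1)^{m-1}$.
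\end{proof}

\section{The values at zero and near infinity}\label{sec:values}

In this section $\varphi=\varphi_{f,I}$, where $f(g)=\deg(\pi)\langle\pi(g)v,v\rangle$ is normalized.

\begin{proposition}\label{prop:zero}
We have $S_\varphi(0)=c(\pi)$.
\end{proposition}

\begin{proof}
The condition $2\val\Nrd g\in I$ defines a fundamental domain for $\overline G$, and $S_\varphi(0)$ is the integral of $f(g^2)\,dg$ over the part of this domain where $\|g\|\le R$. That part is left $K$-invariant. Let $K_0\subset K$ be an open subgroup fixing $v$, and let $(e_i)$ be an orthonormal basis of $\pi^{K_0}$. The average of $f((kg)^2)$ over $k\in K_0$ is
\[\deg(\pi)\sum_i\langle\pi(g)v,e_i\rangle\langle\pi(g)e_i,v\rangle.\]
It has compact support in $\overline G$, so $S_\varphi(0)$ is its integral over all of $\overline G$. By Schur orthogonality this is zero unless $\pi$ is self-dual. In that case the invariant bilinear form is $\langle w,\iota w'\rangle$, with $\iota$ antiunitary and commuting with $\pi$. Then $\langle\pi(g)e_i,v\rangle=\overline{\langle\pi(g)\iota e_i,\iota v\rangle}$, and the integral is
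\[\sum_i\langle v,\iota e_i\rangle\overline{\langle e_i,\iota v\rangle}=c(\pi)\sum_i|\langle e_i,\iota v\rangle|^2=c(\pi).\qedhere\]
\end{proof}

The following lemma is well known.

\begin{lemma}\label{lm:pos}
Let $H$ be a closed unimodular subgroup of $G$ containing $F^\times$, and $\overline H=H/\varpi^\Z$. The numbers $\int_{\overline H}f(xhx^{-1})\,dh$, for $x\in G$, are nonnegative. They all vanish if and only if $\Hom_H(\pi,\C)=0$.
\end{lemma}

\begin{proof}
Put $f^H(g)=\int_{\overline H}f(gh)\,dh$, and let $\ell\in\Hom_H(\pi,\C)$. Schur orthogonality gives $f(h)=\int_{\overline G}f(gh)\overline{f(g)}\,dg$ and $v=\int_{\overline G}f(g)\pi(g^{-1})v\,dg$. Therefore
\[f^H(1)=\int_{G/H}|f^H(g)|^2\,dg,\qquad\ell(v)=\int_{G/H}f^H(g)\,\ell(\pi(g^{-1})v)\,dg.\]
So $f^H(1)\ge0$, and $f^H(1)=0$ forces $\ell(v)=0$. If on the other hand $f^H(1)\ne0$, then $w\mapsto\int_{\overline H}\langle\pi(h)w,v\rangle\,dh$ is a nonzero invariant form. Now apply this to the vectors $\pi(x^{-1})v$, which span $\pi$.
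\end{proof}

\begin{proposition}\label{prop:infty}
For large $t\in F$ we have $S_\varphi(t)\ge0$. The inequality is strict if and only if there is $u\in\CM$, with $u^2=t$ and $\tr u=0$, whose centralizer $H$ in $G$ satisfies $\Hom_H(\pi,\C)\ne0$.
\end{proposition}

\begin{proof}
For large $t$, the binomial series $(1+X/t)^{1/2}$ converges to an element of $K$ for all $X\in\supp\varphi$. The solutions of $Z^2-t=X$ are then the elements
\[Z=u(1+X/t)^{1/2},\qquad u^2=t,\quad uX=Xu,\]
and $\|Z\|=\|u\|$. The square roots of $t$ fall into finitely many conjugacy classes. These are distinguished by their traces, which are of the form $j\sqrt t$ with $j$ an integer between $-n$ and $n$.

Fix such a $u$, with centralizers $\fh$ in $\CM$ and $H$ in $G$. The contribution of its class to $S_\varphi(t)$ is a positive multiple of
\begin{equation}\label{eq:orbit}
\int_{x\in G/H,\ \|xux^{-1}\|\le R}\ \int_\fh\varphi(xXx^{-1})\,dX\,dx.
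\end{equation}
Indeed the Jacobian is constant. It is the absolute value of the determinant of $U\mapsto ZU-UZ$ on $\CM/\fh$ divided by that of $U\mapsto ZU+UZ$ on $\fh$, and all eigenvalues of these two maps have absolute value $|2\sqrt t|$.

If $\tr u=0$, then $\nu(X)^{-n/2}dX$ is a Haar measure on $H$, and the inner integral is $2\int_{\overline H}f(xhx^{-1})\,dh$. In view of Lemma \ref{lm:pos}, it remains to see that the classes of nonzero trace contribute nothing.

If $u$ is central, \eqref{eq:orbit} is $\int_\CM\varphi$. This is zero because $\pi$, having dimension greater than one, has no nonzero linear form invariant under $\ker\Nrd$. Suppose that $u$ is not central and $\tr u\ne0$. The eigenvalues of $Z-u$ are $O(|t|^{-1/2})$. So for large $t$, the characteristic function $\xi$ of the set $|\tr Z-\tr u|\le1$ selects exactly the contribution of the class of $u$, and it vanishes in trace zero. The elements $Z$ that it selects preserve the two eigenspaces of a conjugate of $u$, so they are not elliptic. The contribution is zero by Proposition \ref{prop:ell}.
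\end{proof}

\section{The sign for division algebras}

\begin{theorem}\label{thm:division}
Let $f$ be a normalized coefficient of $\pi'$, and $\varphi'=\varphi_{f,I}$. For large $t\in\delta F^{\times2}$,
\[S_{\varphi'}(t)-S_{\varphi'}(0)=-\e_A(\phi)\,c(\pi').\]
\end{theorem}

\begin{proof}
Let $Y\in\CM'$ with $\tr Y\ne0$, and consider the quadratic form $q_Y(Z)=\tr(YZ^2)$. It is nondegenerate, since $YZ+ZY=0$ with $Z\ne0$ would make $Y$ conjugate to $-Y$. If $y_1,\dots,y_n$ are the roots of $\chi_Y$, then
\[\frac{\det q_Y}{\det q_1}=\prod_{i,j}\frac{y_i+y_j}2=\Nrd(Y)\Bigl(\prod_{i<j}\frac{y_i+y_j}2\Bigr)^2,\]
and the last product lies in $F$. Modulo squares, $\det q_1=(-1)^{n(n-1)/2}=(-1)^{n/2}$. This is immediate for a matrix algebra, and it passes to inner forms because inner automorphisms have determinant one. Since $n^2/2$ is even, Fact \ref{f:Weil} gives
\begin{equation}\label{eq:weil}
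\Gamma(q_{Y/\delta})=|\delta|^{n^2/2}\,\eta(-1)^{n/2}\,\eta(\Nrd Y)\,\Gamma(q_Y).
\end{equation}

For a window $J$, put
\[T(f,J,t)=\int_{\CM'}\varphi_{\check f,J}(Y)\bigl(\psi(-t\tr Y)-1\bigr)\Gamma(q_Y)\,dY.\]
The product of the first two factors is supported in a compact set on which $\tr Y\ne0$. We may therefore insert \eqref{eq:GJ} in the definition of $S_{\varphi'}$ and integrate over $Z$ first, which gives
\begin{equation}\label{eq:ST}
S_{\varphi'}(t)-S_{\varphi'}(0)=-\epsilon(\phi)^{-1}\,T(f,J,t).
\end{equation}
Write $t=\delta s^2$ and substitute $Y/\delta$ for $Y$. By \eqref{eq:weil} the powers of $|\delta|$ cancel, and
\[T(f,J,\delta s^2)=\eta(-1)^{n/2}\,T(\eta f,\,J+n\val\delta,\,s^2).\]
Here $\eta f=(\eta\circ\Nrd)f$ is a normalized coefficient of $\eta\otimes\pi'$. Applying \eqref{eq:ST} to this representation, we find a window $I'$ such that $\varphi''=\varphi_{\eta f,I'}$ satisfies
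\[S_{\varphi'}(\delta s^2)-S_{\varphi'}(0)=\eta(-1)^{n/2}\,\frac{\epsilon(\eta\otimes\phi)}{\epsilon(\phi)}\,\bigl(S_{\varphi''}(s^2)-S_{\varphi''}(0)\bigr).\]
The only square roots of $s^2$ in $\CM'$ are $\pm s$, so $S_{\varphi''}(s^2)=0$ for large $s$ by Proposition \ref{prop:infty}. By Proposition \ref{prop:zero}, $S_{\varphi''}(0)=c(\eta\otimes\pi')=c(\pi')$. Finally, if $c(\pi')\ne0$, then $\phi$ is self-dual with trivial determinant, so $\epsilon(\phi)^{-1}=\epsilon(\phi)$.
\end{proof}

\section{Proof of the epsilon dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both conditions in the theorem force the central character of $\pi$ to be trivial, so we assume that it is. Put $\phi=\phi_\pi$.

Suppose first that $\dim\pi'>1$. Let $\varphi=\varphi_{f,I}$ with $f$ a normalized coefficient of $\pi$, and let $t=\delta s^2$ be large. The square roots of $t$ in $\CM$ of trace zero are the conjugates of $su_0$. By Proposition \ref{prop:infty}, $\pi$ is thus $A$-distinguished if and only if $S_\varphi(t)\ne0$. Theorem \ref{thm:transfer}, Proposition \ref{prop:zero} and Theorem \ref{thm:division} together give \eqref{eq:main}, namely
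\[S_\varphi(t)=c(\pi)+(-1)^m\e_A(\phi)\,c(\pi').\]
If $\phi$ is not self-dual, this is zero. Otherwise $\e_A(\phi)=\pm1$, and we use Fact \ref{f:PR}.
\begin{itemize}
\item If $\phi$ is symplectic, then $S_\varphi(t)=1+(-1)^m\e_A(\phi)$, which is nonzero exactly when $\e_A(\phi)=(-1)^m$.
\item If $\phi$ is orthogonal, then $S_\varphi(t)=(-1)^m(1-\e_A(\phi))$. For $\pi'$, Proposition \ref{prop:zero} and Theorem \ref{thm:division} give $S_{\varphi'}(t)=\e_A(\phi)-1$, and this is nonnegative by Proposition \ref{prop:infty}. Hence $\e_A(\phi)=1$ and $S_\varphi(t)=0$.
\end{itemize}

Suppose now that $\pi'=\mu\circ\Nrd$ is a character. Then $\pi$ is a twist of the Steinberg representation, and since it is cuspidal, $m=1$. So $\pi=\pi'$ and $A$ is a field. As $\Nrd(H_A)=N_{A/F}(A^\times)$, the character $\pi$ is distinguished if and only if $\mu\in\{1,\eta\}$. Its parameter is the twist by $\mu$ of the $n$-dimensional Steinberg parameter, and is symplectic if and only if $\mu^2=1$. In that case $\epsilon(\phi)=-1$ if $\mu=1$, and $\epsilon(\phi)=\mu(-1)^{n/2}$ otherwise \cite[Section 4.1]{Tate}. Hence $\e_A(\phi)=-1$ if and only if $\mu\in\{1,\eta\}$.
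\end{proof}

\end{document}
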